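\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LL}{L^2(\bR)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Gabor systems on the coordinate axes]{Gabor systems on the
coordinate axes and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ascensi, Lyubarskii, and Seip found a complete and minimal system of
time-frequency shifts of a Gaussian supported by the two coordinate
axes of phase space. We give a short proof of their theorem, in which
a comparison of moments and Liouville's theorem replace the
Phragm\'en--Lindel\"of principle and the theory of indicator
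diagrams. We also give a direct proof of their companion result that
no regularly distributed complete and minimal system has smaller
density.
\end{abstract}

\maketitle

\section{Introduction}

Let $g(t)=\exp(-\pi t^2)$. To a point $(x,y)$ of phase space $\bR^2$
corresponds the time-frequency shift
\[
\rho_{x,y}g(t)=e^{2\pi i yt}g(t-x),
\]
and to a set $\Lambda$ of such points the Gabor system
$\cG_{g,\Lambda}=\{\rho_{x,y}g:\ (x,y)\in\Lambda\}$. This system is
complete if its span is dense in $\LL$, and minimal if none of its
members lies in the closed span of the others. The classical example
with both properties comes from the lattice $\bZ^2$ with one point
removed \cite{Per}. Ascensi, Lyubarskii, and Seip \cite{ALS}
discovered that such a set need not be spread over the plane at all.
Their main theorem reads as follows.

\begin{thm}\label{theorem1}
The system $\cG_{g,\Lambda}$ is complete and minimal in $\LL$ for
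\[
\Lambda=\{(\pm1,0)\}\cup
\bigl\{(\pm\sqrt{2n},0),\ (0,\pm\sqrt{2n}):\ n=1,2,3,\ldots\bigr\}.
\]
\end{thm}

The purpose of this note is to give a simpler proof. The substance of
the theorem is that no nonzero entire function $G$ can have
$G(z)\sin(\pi z^2/2)$ in the Fock space. In \cite{ALS} this is shown
by reducing to even $G$, passing to a function of exponential type by
a square root substitution, and locating its indicator diagram. There
are then two cases, one settled by the Phragm\'en--Lindel\"of
principle and the other by a study of the indicator near a diagonal.

Our proof needs no theory of the growth of entire functions. We first
observe that the two exponentials making up the sine can be separated:
both functions $G(z)e^{\pm i\pi z^2/2}$ lie in the Fock space. The
Bargmann transform then expresses the Taylor coefficients of $G$ as
moments in two different ways. One expression yields a bounded
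holomorphic function in the right half-plane, the other continues it
to the left half-plane, and Liouville's theorem finishes the proof.

The second theorem of \cite{ALS} explains in what sense the example is
extremal. Identify $(x,y)$ with $x+iy$, and let
$n_\Lambda(r,\theta,\vartheta)$ count the points of $\Lambda$ with
modulus in $(0,r)$ and argument in $(\theta,\vartheta]$. The set
$\Lambda$ is called regularly distributed if the limits
\[
\lim_{r\to\infty}\frac{n_\Lambda(r,\theta,\vartheta)}{\pi r^2}
\qquad\text{and}\qquad
\lim_{r\to\infty}\sum_{\lambda\in\Lambda,\ 0<|\lambda|<r}\lambda^{-2}
\]
exist, the first for all $\theta<\vartheta\le\theta+2\pi$ outside a
countable set of angles. The value of the first limit for a full turn
is the density $\Delta_\Lambda$. It equals $2/\pi$ for the set in
Theorem~\ref{theorem1} and $1$ for the lattice.

\begin{thm}\label{theorem2}
If $\Lambda$ is regularly distributed and $\cG_{g,\Lambda}$ is
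complete and minimal in $\LL$, then $2/\pi\le\Delta_\Lambda\le1$.
\end{thm}

We prove this as well. Here we keep the plan of \cite{ALS}, but we
replace its appeals to the theory of completely regular growth, to the
asymptotics of the Mittag-Leffler function, and to a comparison of
level sets by direct arguments.

Both results have been developed further. Omari \cite{Om} and Aadi and
Omari \cite{AO} studied perturbations of the set in
Theorem~\ref{theorem1}; the proof in \cite{AO} takes uniqueness for
the unperturbed set as an input. Belov, Borichev, and Kuznetsov
\cite{BBK} showed that without regularity the upper density may be as
small as $1/\pi$, and Kononova \cite{Ko} obtained analogues of
Theorem~\ref{theorem2} for other orders of growth.

Some of our ingredients are borrowed. The passage to the Fock space,
the function $s$ of Section~\ref{sec:one}, and its use in proving
minimality come from \cite{ALS}. Lemma~\ref{lem:liouville} is a
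relative of Hardy's uncertainty principle, and the device of
integrating against Gaussians of variable width and continuing
analytically in the width goes back at least to Hardy \cite{Ha}; see
\cite{FV} for the history of his two proofs. The same device underlies
the classical fact that a measure with exponential tails is determined
by its moments.

Section~\ref{sec:fock} restates the problem in the Fock space.
Sections~\ref{sec:one} and~\ref{sec:two} contain the two proofs and
are independent of each other.

\section{Passage to the Fock space}\label{sec:fock}

The Fock space $\cF$ consists of the entire functions $F$ with
\[
\|F\|^2=\int_\C|F(z)|^2e^{-\pi|z|^2}\,dm(z)<\infty,
\]
where $m$ is area measure. It is invariant under rotations of the
variable. We use the standard fact \cite[Chapter 1]{Fo} that the
Bargmann transform
\begin{equation}\label{bargmann}
\cB f(z)=2^{1/4}e^{-\pi z^2/2}\int_\bR f(t)e^{-\pi t^2}e^{2\pi tz}\,dt
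\end{equation}
is a unitary map of $\LL$ onto $\cF$.

By \eqref{bargmann}, the inner product
$\langle f,\rho_{x,y}g\rangle$ is a nonzero multiple of
$\cB f(x-iy)$. Thus $f$ is orthogonal to $\rho_{x,y}g$ exactly when
$F(z)=\overline{\cB f(\bar z)}$ vanishes at $x+iy$, and $F$ runs
through $\cF$ as $f$ runs through $\LL$. Consequently:
\begin{itemize}
\item $\cG_{g,\Lambda}$ is complete if and only if no nonzero function
in $\cF$ vanishes on $\Lambda$;
\item $\cG_{g,\Lambda}$ is minimal if and only if, for each $\lambda$
in $\Lambda$, some function in $\cF$ vanishes on
$\Lambda\setminus\{\lambda\}$ but not at $\lambda$.
\end{itemize}

\section{Proof of Theorem~\ref{theorem1}}\label{sec:one}

Write $S(z)=\sin(\pi z^2/2)$. We begin by separating the two
exponentials in $S$.

\begin{lemma}\label{lem:split}
If $G$ is entire and $GS$ is in $\cF$, then both functions
$G(z)e^{\pm i\pi z^2/2}$ are in $\cF$.
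\end{lemma}

\begin{proof}
The numbers $e^{iw}$ and $e^{-iw}$ differ by $2i\sin w$, and one of
them has modulus at most $1$. Hence $|e^{\pm iw}|\le1+2|\sin w|$, and
it suffices to show that $G$ is in $\cF$.

Let $T=\{t>0:\ \dist(t,\bZ)\ge1/4\}$. Since
$|\sin\pi w|\ge2\dist(w,\bZ)$ for all complex $w$, we have $|S|\ge1/2$
on the circles $|z|=\sqrt{2t}$ with $t$ in $T$. The mean
$M(t)=\int_0^{2\pi}|G(\sqrt{2t}\,e^{i\theta})|^2\,d\theta$ is
nondecreasing, and $t\mapsto t+1/2$ maps $(0,\infty)\setminus T$ into
$T$. Therefore
\[
\|G\|^2=\int_0^\infty M(t)e^{-2\pi t}\,dt
\le(1+e^\pi)\int_TM(t)e^{-2\pi t}\,dt
\le4(1+e^\pi)\|GS\|^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:liouville}
If both functions $G(z)e^{\pm i\pi z^2/2}$ are in $\cF$, then
$G\equiv0$.
\end{lemma}

\begin{proof}
Put $\omega=e^{i\pi/4}$. Rotating the two functions, we see that
$G(\omega z)e^{-\pi z^2/2}$ and $G(\bar\omega z)e^{-\pi z^2/2}$ are in
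$\cF$. They are therefore Bargmann transforms, which means that
\[
G(\omega z)=\int_\bR\varphi(t)e^{2\pi tz}\,dt,\qquad
G(\bar\omega z)=\int_\bR\psi(t)e^{2\pi tz}\,dt,
\]
with $e^{\pi t^2}\varphi$ and $e^{\pi t^2}\psi$ in $\LL$.
Differentiating at $z=0$, we get
\begin{equation}\label{moments}
\Bigl(\frac{\omega}{2\pi}\Bigr)^nG^{(n)}(0)
=\int_\bR t^n\varphi(t)\,dt=i^n\int_\bR t^n\psi(t)\,dt,
\qquad n=0,1,2,\ldots
\end{equation}
Fix an integer $k\ge0$ and set
\[
U(\zeta)=\int_\bR t^k\varphi(t)e^{-\zeta t^2}\,dt,\qquad
V(\zeta)=i^k\int_\bR t^k\psi(t)e^{\zeta t^2}\,dt.
\]
By the Cauchy--Schwarz inequality, $U$ is holomorphic for
$\re\zeta>-\pi$ and bounded for $\re\zeta\ge0$, while $V$ is
holomorphic for $\re\zeta<\pi$ and bounded for $\re\zeta\le0$. Formula
\eqref{moments} with $n=k+2j$ says that $U^{(j)}(0)=V^{(j)}(0)$ for
every $j\ge0$. So $U$ and $V$ agree in the strip $|\re\zeta|<\pi$ and
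together define a bounded entire function. By Liouville's theorem it
is constant, and the constant is $0$ because $U(\zeta)\to0$ as
$\zeta\to+\infty$. Thus $U(0)=0$, that is, $G^{(k)}(0)=0$. This holds
for every $k$.
\end{proof}

Now let $\Lambda$ be the set in Theorem~\ref{theorem1}. The entire
function $s(z)=(z^2-1)z^{-2}S(z)$ has simple zeros at the points of
$\Lambda$ and no other zeros. If $F$ in $\cF$ vanishes on $\Lambda$,
then $G=F/s$ is entire, and $GS=z^2F/(z^2-1)$ is in $\cF$ because it
is entire and $O(|F|)$ at infinity. The two lemmas give $G\equiv0$, so
$F\equiv0$ and the system is complete.

For $\lambda$ in $\Lambda$, the function $s(z)/(z-\lambda)$ vanishes
on $\Lambda\setminus\{\lambda\}$ but not at $\lambda$. Since
$|S(x+iy)|\le e^{\pi|xy|}$, it satisfies
\[
\Bigl|\frac{s(z)}{z-\lambda}\Bigr|^2e^{-\pi|z|^2}
\le\frac{C_\lambda\,e^{-\pi(|x|-|y|)^2}}{1+x^2},\qquad z=x+iy.
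\]
Integrating first in $y$, we see that it belongs to $\cF$. Hence the
system is minimal, and Theorem~\ref{theorem1} is proved. \qed

\section{Proof of Theorem~\ref{theorem2}}\label{sec:two}

We use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. If
subharmonic functions $v_j$ on $\C$ are locally uniformly bounded
above and do not tend to $-\infty$ locally uniformly, then a
subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic
function $v$. Moreover, whenever $v_j\to v$ in this sense,
\begin{equation}\label{hartogs}
\limsup_{j\to\infty}\,\sup_Kv_j\le\sup_Kv
\qquad\text{for every compact set }K.
\end{equation}

Let $\Lambda$ be as in Theorem~\ref{theorem2}. Choose $\lambda'$ in
$\Lambda$, taking $\lambda'=0$ if $0$ is in $\Lambda$. By minimality
there is a function $\Phi$ in $\cF$ of norm $1$ that vanishes on
$\Lambda'=\Lambda\setminus\{\lambda'\}$. These zeros are simple and
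there are no others: a further zero $a$ would give the nonzero
function $(z-\lambda')\Phi(z)/(z-a)$ in $\cF$, vanishing on $\Lambda$.
In particular, $\Phi(0)\ne0$. The Cauchy--Schwarz inequality in
\eqref{bargmann} gives $|\Phi(z)|\le e^{\pi|z|^2/2}$, so the
subharmonic functions
\[
u_r(z)=r^{-2}\log|\Phi(rz)|
\]
satisfy $u_r(z)\le\pi|z|^2/2$, and $u_r(0)\to0$ as $r\to\infty$.

The next lemma belongs to the theory of Levin and Pfluger \cite{Le}.
We prove it by the scaling method of Azarin \cite{Az}.

\begin{lemma}\label{lem:limit}
As $r\to\infty$, $u_r$ converges in $L^1_{\mathrm{loc}}$ to a
subharmonic function of the form $u(te^{i\theta})=t^2h(\theta)$. The
function $h$ is continuous, $h\le\pi/2$, the distribution
$\nu=h''+4h$ is a nonnegative measure, and
\[
\int_0^{2\pi}h(\theta)\,d\theta=\pi^2\Delta_\Lambda.
\]
\end{lemma}

\begin{proof}
The Laplacian of $u_r$ is $2\pi\mu_r$, where
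$\mu_r=r^{-2}\sum_{\lambda\in\Lambda'}\delta_{\lambda/r}$. By the
first condition in the definition of regular distribution, $\mu_r$
converges vaguely to a measure $\mu$ with
$\mu(\{|z|<R\})=\pi\Delta_\Lambda R^2$ for all $R>0$.

By compactness, every sequence $r_j\to\infty$ has a subsequence along
which $u_r$ converges to a subharmonic function $u\le\pi|z|^2/2$ with
Laplacian $2\pi\mu$. Since $u_r(0)\to0$, the integral of $u$ over each
disk $|z|<R$ is nonnegative, and so the integral of $|u|$ is at most
$\pi^2R^4/2$. The difference of two such limits is thus a harmonic
function which, by the mean value property, is bounded by $C|z|^2$ on
all of $\C$. It therefore has the form $\re(cz^2)$.

To see that $c=0$, we use the following form of Jensen's formula,
obtained by dividing out the zeros in $|z|<r$ and expanding the
logarithm of each factor:
\[
\gamma(r):=\frac2\pi\int_0^{2\pi}u_r(e^{i\theta})e^{-2i\theta}\,d\theta
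=(\log\Phi)''(0)+\sum_{\lambda\in\Lambda',\,|\lambda|<r}\lambda^{-2}
-\int_{|z|<1}\bar z^2\,d\mu_r(z).
\]
By regular distribution, the right-hand side has a limit as
$r\to\infty$; it is also bounded for $r>0$. Since
$u_r(tz)=t^2u_{rt}(z)$, the quantity
\[
\int_{|z|<1}u_r(z)\bar z^2\,dm(z)=\frac\pi2\int_0^1\gamma(rt)\,t^5\,dt
\]
has a limit as well. Hence $\int_{|z|<1}\re(cz^2)\bar z^2\,dm=0$, and
$c=0$.

So $u_r$ has a single limit $u$, and the same scaling identity gives
$u(tz)=t^2u(z)$ for $t>0$. Put $h(\theta)=u(e^{i\theta})$. In polar
coordinates the Laplacian of $u$ is $h''+4h$, so $\nu\ge0$. Then $h''$
is a measure, and $h$ is continuous (recall that subharmonic functions
which agree almost everywhere are identical). Finally, computing the
mass of the Laplacian in the unit disk in two ways, we get
$2\pi^2\Delta_\Lambda=\frac12\nu([0,2\pi))=2\int_0^{2\pi}h\,d\theta$.
\end{proof}

The bound $\Delta_\Lambda\le1$ follows at once from $h\le\pi/2$. For
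the lower bound we use the multiplier of \cite{ALS}, written as an
integral.

\begin{lemma}\label{lem:gaps}
The function $h$ takes the value $\pi/2$ on every closed arc of length
$\pi/2$.
\end{lemma}

\begin{proof}
Suppose not. After a rotation, we may assume that
$h(\theta)\le\pi/2-3\varepsilon$ for $|\theta|\le\pi/4$, with
$\varepsilon>0$. By \eqref{hartogs},
$\log|\Phi(z)|\le(\pi/2-2\varepsilon)|z|^2$ for all large $z$ in the
sector $|\arg z|\le\pi/4$. The entire function
\[
E(z)=\int_0^\infty e^{-t^2+2tz}\,dt
\]
is bounded for $\re z\le0$ and satisfies
$E(z)+E(-z)=\sqrt\pi\,e^{z^2}$. It is therefore nonconstant, bounded
outside the sector, and $O(e^{|z|^2})$ inside it. It follows that
$\bigl(E(\sqrt\varepsilon\,z)-E(\sqrt\varepsilon\,\lambda')\bigr)\Phi(z)$
is a nonzero function in $\cF$ that vanishes on $\Lambda$. This
contradicts completeness.
\end{proof}

Let $Z$ be the closed subset of the circle on which $h=\pi/2$. At a
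point $\theta_0$ of $Z$ the function $h$ has a maximum, while the jump
of $h'$ is $\nu(\{\theta_0\})\ge0$. So both one-sided derivatives
vanish there. Solving $h''+4h=\nu$ with these initial data, we find
\[
h(\theta_0+t)=\frac\pi2\cos2t
+\frac12\int_{(0,t)}\sin2(t-\tau)\,d\nu(\theta_0+\tau)
\ge\frac\pi2\cos2t,\qquad 0\le t\le\frac\pi2,
\]
and likewise $h(\theta_0-t)\ge\frac\pi2\cos2t$. By
Lemma~\ref{lem:gaps}, each arc $I$ complementary to $Z$ has length
$\ell\le\pi/2$. Applying the estimate from both ends of $I$, we obtain
\[
\int_Ih(\theta)\,d\theta\ge\pi\int_0^{\ell/2}\cos2t\,dt
=\frac\pi2\sin\ell\ge\ell.
\]
Since also $h\ge1$ on $Z$, summation gives
$\pi^2\Delta_\Lambda=\int_0^{2\pi}h\,d\theta\ge2\pi$. This proves
Theorem~\ref{theorem2}. \qed

\end{document}
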